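\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Cl}{C_{\mathrm{line}}}
\newcommand{\Ca}{C_{\mathrm{all}}}
\title{Loading Probability Distributions with an Optimal Number of Nearest-Neighbour Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quantum algorithms in finance and simulation often start from a state whose amplitudes encode a probability density. We determine, up to constant factors, how many CNOT gates this takes on a line of qubits, for densities that are analytic apart from algebraic zeros at the endpoints. For error $2^{-L}$ on $n=\Omega(L)$ qubits there are exactly three cases. Exponential densities need no CNOT gates. Every other analytic density, including the Gaussian, needs $\Theta(L)$, and full connectivity does not help. If the square root of the density has a branch point, as for the chi-square distribution with four degrees of freedom, the count is $\Theta(L\log L)$, and full connectivity provably lowers it. We also load any $K$-term Fourier series with $O(K+L)$ gates, and Gaussians of every width with $O(n+L)$ gates. The circuits use no measurements and no training.
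\end{abstract}

\section{Introduction}
Quantum Monte Carlo methods need a circuit that encodes the distribution of a random variable, and grid-based simulation needs one that encodes the initial wave function. Such a circuit may be called many times, so its two-qubit gate count matters. On most hardware these gates can only join neighbouring qubits.

We rescale the domain to $[0,1]$ and use the grid $X_n$ of the points $x=\sum_{j=1}^n x_j2^{-j}+2^{-n-1}$, $x_j\in\{0,1\}$. If $f$ is the square root of the density, or any complex amplitude function, the target is the unit vector
\begin{equation}
\ket{f_n}\propto\sum_{x\in X_n}f(x)\ket{x_1\dots x_n}.
\end{equation}
A circuit consists of CNOT gates and arbitrary one-qubit gates, and its \emph{cost} is the number of CNOTs. In a \emph{line circuit}, bit $x_j$ ends at position $j$, work qubits follow position $n$, and CNOTs join adjacent positions. We write $\Cl$ for the least cost of a line circuit that maps $\ket{0\dots0}$ to within Euclidean distance $2^{-L}$ of $\ket{f_n}\ket{0\dots0}$. The same quantity with unrestricted connectivity is $\Ca$. Logarithms are to base 2.

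\subsection{Related Literature}
In \cite{GR}, a distribution is loaded one qubit at a time by conditional rotations, whose angles must be tabulated or computed coherently. In \cite{DP}, Dasgupta and Paine avoid this expense with variational circuits of linear size. They use $n-1$ CNOTs for symmetric distributions and $3n-3$ parameters for skewed ones, and they fit Gaussian, log-normal and chi-square distributions on five or six qubits. No error bound is given, and the circuits have no parameter that trades size for accuracy. The authors identify the swaps required on sparsely connected hardware as a main drawback.

Matrix product states give line circuits \cite{HM}, but the cost per qubit is quadratic in the bond dimension, which in general grows with $L$. In \cite{Lindsey}, interpolation is used to show that the bond dimension of a smooth function falls towards the less significant bits.

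In \cite{MGB}, singular value transformation loads a polynomial approximation of degree $d$ with $O(nd)$ gates. The resulting count for Gaussian and chi-square densities on a fixed interval is given as $O(nL)$ in \cite{Herman}. Piecewise and low-depth versions appear in \cite{OS,Claudon}. In \cite{Kuk}, a Gaussian is loaded with $O(n^2)$ gates and postselection.

In \cite{FSL}, a $K$-term Fourier series is loaded with $O(K+n^2)$ gates. In \cite{Ros}, a linear combination of unitaries uses $O(K+n\log K)$ gates per attempt. For a periodic analytic function and $n=\Theta(L)$ this is $O(L\log L)$, the best published loading bound that we know. The Fourier transform can be reduced to integer multiplication \cite{CW,KMPS}, but multiplication is not known to have linear cost. An approximate Fourier transform with linearly many operations is built from measurements and feed-forward in \cite{linQFT}. Superlinear lower bounds for the transform are studied in \cite{lbQFT}, which also has a postselected line circuit with Gaussian weights, related to our Section 2.2.

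In this article we show that linear size is compatible with exponentially small error on a line, and we find where this stops being true.

\begin{theorem}\label{main}
Let $f(x)=x^\alpha(1-x)^\beta g(x)$, where $\alpha,\beta\ge0$, $g$ is holomorphic near $[0,1]$, and $g(0)g(1)\ne0$. Let $\ell=\min(n,L)$ be sufficiently large. With constants depending only on $f$:
\begin{enumerate}
\item[(a)] If $f(x)=ce^{ax}$, then $\Cl=0$.
\item[(b)] If $\alpha,\beta$ are integers and $f$ is not of that form, then $\Omega(\ell)\le\Ca\le\Cl\le O(L)$.
\item[(c)] If $\alpha$ or $\beta$ is not an integer, then $\Omega(\ell\log\ell)\le\Cl\le O(L\log L)$, while $\Ca=O(L(\log\log L)^3)$.
\end{enumerate}
The line circuits use $O(\log L)$ work qubits, and none once $n$ exceeds a constant multiple of $L$.
\end{theorem}

\begin{theorem}\label{uniform}
The following hold with absolute constants.
\begin{enumerate}
\item[(a)] If $f(x)=\sum_m a_me^{2\pi imx}$, with $m$ running over $K$ consecutive integers, and $f$ is not zero on all of $X_n$, then $\Cl=O(K+L)$.
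\item[(b)] If $f(x)=e^{-(x-\mu)^2/\tau^2}$, with any $\mu\in[0,1]$ and $\tau>0$, then $\Cl=O(n+L)$.
\end{enumerate}
\end{theorem}

Section 2 gives the constructions, allowing postselection. Section 3 removes the postselection. Section 4 completes both proofs, including the lower bounds, and compares gate counts. Section 5 concludes.

\section{Tracing frequencies along the line}
We use three known facts about $q$ adjacent qubits on a line.
\begin{itemize}
\item[(F1)] Any state costs $O(2^q)$ and any unitary costs $O(4^q)$ \cite{Berg}.
\item[(F2)] Any permutation of the qubits costs $O(q^2)$, and so does the exact Fourier transform \cite{FDH}.
\item[(F3)] A NOT on one qubit, controlled by any subset of the others, costs $O(q)$, given $O(1)$ adjacent helper qubits \cite{ZB}.
\end{itemize}

Our circuits write the data from left to right, pushing a small workspace ahead of them. A \emph{sweep} of width $w$ is a sequence $U_1,\Pi_1,\dots,U_N,\Pi_N$ with positions $b_1<\dots<b_N$. Here $U_t$ is a line circuit on positions $1,\dots,b_t$. The \emph{test} $\Pi_t$ projects some of the qubits at positions in $(b_t-w,b_t]$ onto $\ket0$, after which they can be reused. The output is the unnormalized vector
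\[
v=\Pi_NU_N\cdots\Pi_1U_1\ket{0\dots0}.
\]
The cost of a sweep is its CNOT count plus $Nw+b_N$. By (F1) and a unitary dilation, any operator of norm at most 1 on $q$ workspace qubits takes $O(4^q)$ CNOTs and one test.

Suppose that a workspace of $q$ qubits holds a frequency $\omega$ that is a linear function of its bits. To \emph{emit} bit $j$, apply a Hadamard gate to the first unused qubit and swap that qubit leftwards through the workspace, with a controlled phase at each step. This writes $(\ket0+e^{i\omega2^{-j}}\ket1)/\sqrt2$ at cost $O(q)$.

\subsection{Smooth distributions}
Emitting $L$ bits from a register with $L$ possible frequencies costs $L\log L$. Beyond bit $j$, however, about $L/j$ frequencies are enough. We therefore replace the register by smaller ones as it moves. The replacement is polynomial interpolation in the frequency, an idea from classical butterfly algorithms \cite{CDY} (see also \cite{Lindsey}). We space the nodes so widely that the tests lose almost no amplitude.

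\begin{proposition}\label{cascade}
Let $\Lambda$ be a sufficiently large power of $8$, let $\log\Lambda<n\le\Lambda$, and let $P\in[1,\Lambda]$ be a power of $2$. Let $F(x)=\sum_m a_me^{2\pi imx/P}$, where $m$ runs over $\Lambda$ consecutive integers and $\sum|a_m|^2=1$. There is a sweep of cost $O(\Lambda)$ on $n+O(\log\Lambda)$ qubits with output
\[
\frac{c}{\sqrt{P2^n}}\sum_{x\in X_n}\bigl(F(x)+O(2^{-\Lambda})\bigr)\ket{x}\ket{0\dots0},\qquad \tfrac12\le c\le1 .
\]
\end{proposition}

\begin{proof}
A common shift of the frequencies is a product of one-qubit phases, so take $0\le m<\Lambda$. Absorb the offset $2^{-n-1}$ into the phases of the $a_m$, so that $x=\sum_jx_j2^{-j}$.

\emph{Blocks.} Put $j_s=2^{s-1}\lceil\Lambda/\log\Lambda\rceil$ for $s\ge1$, and let $S$ be the number of $s$ with $j_s<n$. Then $S\le1+\log\log\Lambda$. Block 0 consists of the bits $j\le J=\min(j_1,n)$. For $1\le s\le S$, block $s$ consists of the bits $j_s<j\le\min(j_{s+1},n)$. Let $z_s$ be the contribution of block $s$ to $x$, and let $y_s=z_s+\dots+z_S<2^{-j_s}$.

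\emph{Interpolation.} For $1\le s\le S$ set
\[
\theta_s=2^{j_s/2},\qquad d_s=\lceil4\Lambda/j_s\rceil\le4\log\Lambda,\qquad \Xi_s=\{0,\theta_s,\dots,(d_s-1)\theta_s\},
\]
and let $\Xi_0=[0,2\pi\Lambda]$. Let $p_{s,\xi}$, $\xi\in\Xi_s$, be the Lagrange polynomials of the nodes $\Xi_s$. For $\omega\in\Xi_{s-1}$, the ratio $u=\omega/\theta_s$ is at most $2\pi\Lambda2^{-j_1/4}\le\Lambda^{-6}$. The product formula gives $|p_{s,0}(\omega)|\le1$ and $|p_{s,a\theta_s}(\omega)|\le u\binom{d_s-1}{a}$ for $a\ge1$. Hence
\begin{equation}\label{leb}
\sum_{\xi\ne0}|p_{s,\xi}(\omega)|\le u2^{d_s}\le\Lambda^{-2}.
\end{equation}
The interpolation remainder formula gives
\begin{equation}\label{rem}
\Bigl|e^{i\omega y_s}-\sum_{\xi\in\Xi_s}p_{s,\xi}(\omega)e^{i\xi y_s}\Bigr|
\le\frac{y_s^{d_s}}{d_s!}\prod_{\xi\in\Xi_s}|\omega-\xi|\le(\theta_sy_s)^{d_s}\le2^{-2\Lambda}.
\end{equation}
Define $E_{S+1}=1$ and $E_s(\omega)=\sum_{\xi\in\Xi_s}p_{s,\xi}(\omega)e^{i\xi z_s}E_{s+1}(\xi)$. By (\ref{leb}) and (\ref{rem}), the errors $e_s=\max_{\omega\in\Xi_{s-1}}|E_s(\omega)-e^{i\omega y_s}|$ obey $e_s\le2^{-2\Lambda}+(1+\Lambda^{-2})e_{s+1}$, with $e_{S+1}=0$. So $e_1\le2S\,2^{-2\Lambda}$.

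\emph{Changing registers.} Let $w_0=1$, $w_\xi=1/\Lambda$ for $\xi\ne0$, and $\lambda=1-1/\Lambda$. Register $s$ stores $\xi\in\Xi_s$ as the integer $\xi/\theta_s$. We \emph{open} it from a register holding $\omega\in\Xi_{s-1}$, and \emph{close} it, by the maps
\[
\ket\omega\ket0\mapsto\lambda\ket\omega\sum_\xi\frac{p_{s,\xi}(\omega)}{w_\xi}\ket\xi,
\qquad\qquad \ket\xi\mapsto\lambda w_\xi\ket0 .
\]
Their squared norms are at most $\lambda^2(1+\Lambda^{-2})$, by (\ref{leb}), and $\lambda^2(1+d_s\Lambda^{-2})$. Both are below 1.

Open register 1 from $\omega$. Then, for $s=1,\dots,S$, emit block $s$ from register $s$, open register $s+1$ from it if $s<S$, and close register $s$. The weights $w_\xi$ cancel. The uniform amplitude of the emitted bits is thus multiplied by $\lambda^{2S}E_1(\omega)$. We call this process a cascade.

\emph{The sweep.} Opening register 1 from all of $m$ would be too expensive. We write $m=m_1+m_2+m_3$, each summand coming from one third of the binary digits, and run three cascades side by side.
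\begin{enumerate}
\item Prepare $\sum_ma_m\ket m$. Open three copies of register 1, from the frequencies $2\pi m_1/P$, $2\pi m_2/P$ and $2\pi m_3/P$. (Omit the cascades if $S=0$.)
\item Replace $\ket m$ by $(P2^J)^{-1/2}\sum_ze^{2\pi imz/P}\ket z$, where $z$ runs over the multiples of $2^{-J}$ in $[0,P)$. To do so, emit all but the top $\log\Lambda$ bits of $z$, then Fourier transform the $m$ register to obtain the top bits. Move the $J$ fractional bits to their positions, and test that the integer part of $z$ is zero.
\item Run the rest of the three cascades, each emitted qubit collecting a phase from all three.
\end{enumerate}
The amplitude of $\ket x$ is
\[
\frac{\lambda^{6S}}{\sqrt{P2^n}}\sum_ma_me^{2\pi imz_0/P}\prod_{b=1}^3E_1(2\pi m_b/P).
\]
Since $\sum|a_m|\le\sqrt\Lambda$, the sum equals $F(x)+O(\sqrt\Lambda\,S2^{-2\Lambda})$.

\emph{Cost.} Step 1 costs $O(\Lambda)+O((\Lambda^{1/3}d_1)^2)$ by (F1). In step 2 only $O(\log\Lambda)$ qubits travel across block 0, so it costs $O(J\log\Lambda)=O(\Lambda)$. The later openings and closings cost $O(Sd_1^4)$. The emissions in step 3 cost a constant times
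\begin{equation}
\sum_{s=1}^Sj_s\log\frac{8\Lambda}{j_s}\le\Lambda\sum_{a\ge0}2^{-a}(a+3)=8\Lambda,
\end{equation}
because $j_{S-a}\le2^{-a}\Lambda$. There are $6S+1$ tests, all in a workspace of $O(\log\Lambda)$ qubits. We can take $b_t$ to be the number of data bits written so far, plus the size of the workspace, plus $t$.
\end{proof}

\subsubsection{Functions that are not periodic}
The next lemma supplies the Fourier series. It uses the classical Gaussian-regularized sinc kernel; compare \cite{Qian}.

\begin{lemma}\label{ext}
Let $0<\eta\le1/8$. Suppose that $g$ is holomorphic, with $|g|\le B$, within distance $4\eta$ of $[0,1]$. For every $K\ge1$ there are coefficients with $\sum|a_m|=O(B)$ and
\[
g(x)=\sum_{|m|<K}a_me^{i\pi mx}+O(Be^{-\eta^2K})\qquad(0\le x\le1).
\]
The constants depend only on $\eta$.
\end{lemma}

\begin{proof}
Extend $g$ from $[-\eta,1+\eta]$ to a 2-periodic function $h$ by linear interpolation. Then $h$ is $O(B)$-Lipschitz, so its Fourier coefficients satisfy $\sum|c_m|=O(B)$, by Parseval and Cauchy--Schwarz.

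Let $\chi(t)=e^{-Kt^2}\sin(Kt)/(\pi t)$. Its Fourier transform is $\hat\chi(\xi)=\Pr(|\xi-Y|\le K)$, where $Y$ is normal with mean 0 and variance $2K$. Take $a_m=c_m\hat\chi(\pi m)$, the Fourier coefficients of $h*\chi$. Then $|a_m|\le|c_m|$, the terms with $|m|\ge K$ total $O(Be^{-K})$, and $1-\hat\chi(0)\le2e^{-K/4}$. For $x\in[0,1]$,
\[
(h*\chi)(x)-\hat\chi(0)g(x)=\frac1\pi\int\sin(Kt)\,e^{-Kt^2}\,\frac{h(x-t)-h(x)}{t}\,dt .
\]
The range $|t|>\eta$ contributes $O(Be^{-\eta^2K})$. From $[-\eta,\eta]$ the quotient extends holomorphically, with bound $O(B)$, to the square $|\mathrm{Re}\,t|,|\mathrm{Im}\,t|\le\eta$. Write the sine in terms of $e^{\pm iKt}$, and move each contour to the other three sides of the upper or lower half of the square. There, with $t=u\pm iy$, we have $|e^{\pm iKt-Kt^2}|=e^{-K(y-y^2+u^2)}\le e^{-\eta^2K}$.
\end{proof}

\subsection{Distributions with an endpoint singularity}
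The function $x^\alpha$ is smooth on each interval $[2^{-s},2^{1-s})$, so we split the domain dyadically, as in piecewise methods \cite{OS}. The frequencies then have the form $\pi m2^s$. They can be stored in $O(\log L)$ bits, but they are not linear in those bits, so direct emission no longer works. Instead we write $x$ in a base $R=2^r=\Theta(L)$, and build a register that divides its frequency by $R$ after every digit.

Call an operation \emph{small} if it acts on $O(r)$ qubits and consists of $O(1)$ steps of the following kinds: a circuit of $O(r)$ gates with unrestricted connectivity, an integer multiplication or its inverse, a Fourier transform or its inverse, or a test. On a line a small operation costs $O(r^2)$ and needs $O(r)$ qubits. This follows from swapping, (F2), and schoolbook multiplication with interleaved ripple-carry adders \cite{Cuc}. With full connectivity and more work qubits it costs $O(r\log^3r)$, since multiplication and the exact Fourier transform take $O(r\log^2r\log\log r)$ gates \cite{CW}.

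Let $z$ be an integer obtained from the registers by $O(1)$ additions, multiplications and comparisons. Multiplying the amplitude by $e^{i\theta z}$ is small: compute $z$, apply one phase per bit, and uncompute. If $\theta,z\ge0$, multiplying by $e^{-\theta z}$ is also small. Here bit $j$ of $z$ controls a rotation that leaves a flag qubit in $\ket0$ with amplitude $e^{-\theta2^j}$, and the flags are tested together.

\subsubsection{A register that rescales its frequency}
Let $R$ be large, $\rho=1/R$, $M=R^4$ and $\sigma^2=M/(4\pi(1-\rho^2))$. Label the basis states of $4r$ qubits by the half-integers $k$ with $|k|<M/2$, and define the vectors
\[
\phi_\omega(k)=(2\pi\sigma^2)^{-1/4}\exp\Bigl(-\frac{k^2}{4\sigma^2}+i\omega k+\frac{\sigma^2\omega^2}2\Bigr).
\]
We write $\simeq$ for equality up to an error of norm $e^{-\Omega(M)}$. For $|\omega|\le R^{-2}$ we have $\|\phi_\omega\|\le2$, and Poisson summation gives
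\begin{equation}\label{overlap}
\langle\phi_0\vert\phi_\omega\rangle\simeq1 .
\end{equation}

\begin{lemma}\label{step}
There is a small operation, controlled by a digit $\delta\in\{0,\dots,R-1\}$, that acts as a contraction $B_\delta$ with
\[
B_\delta\phi_\omega\simeq e^{-2\pi/R^2}\,e^{i\omega\delta}\,\phi_{\omega/R}\qquad(|\omega|\le R^{-2}).
\]
The normalized state $\phi_0$ is prepared by a small unitary.
\end{lemma}

\begin{proof}
We first prepare Gaussians by correcting an exponential product state, in the spirit of \cite{Kuk}. For $1\le a\le\pi$ and $y=|k|$,
\[
e^{-ay^2/M}=e^{a}\,e^{-2ay/R^2}\,e^{-a(y-R^2)^2/M}.
\]
The factor $e^{-2ay/R^2}$ is a product state of the bits of $y$. Multiplying by the last factor is small. It succeeds with probability $\Omega(1)$, because the product state has weight $\Omega(1)$ on $y\le2R^2$. A sign qubit in $\ket+$ and a conditional complement give the symmetric state. Exact amplitude amplification \cite{BHMT} makes this a small unitary. This covers $\phi_0$, and also $\gamma(k)=(2/M)^{1/4}e^{-\pi k^2/M}$.

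Next, let another register hold a multiple $c$ of $1/(2R)$ with $|c|\le M/4$. Prepare $\gamma$, apply the phase $e^{-2\pi ikc/M}$, and apply the matrix $M^{-1/2}e^{2\pi ikk'/M}$, which is the Fourier transform up to one-qubit phases. By Poisson summation the amplitudes become
\[
M^{-1/2}\sum_k\gamma(k)e^{2\pi ik(k'-c)/M}\simeq\sum_{j\in\mathbb Z}(-1)^j\gamma(k'-c+jM)\simeq\gamma(k'-c).
\]
Call this small unitary $V_c$.

We now use Szegedy's construction \cite{Sz} for a Gaussian Markov chain, with a shift by the digit. Given $\ket k$, apply $V_{\rho k}$ to a fresh register $k'$. Apply $V^\dagger_{\rho k'+2\delta}$ to the old register, and test it and the work qubits for zero. Finally multiply by $e^{-2\pi(R^2-\delta^2)/M}$. The resulting matrix is
\[
B_\delta(k',k)\simeq e^{-2\pi(R^2-\delta^2)/M}\,\gamma(k'-\rho k)\,\gamma(k-\rho k'-2\delta).
\]
Expanding the squares shows that
\[
e^{-k^2/4\sigma^2}\gamma(k'-\rho k)=e^{-k'^2/4\sigma^2}\gamma(k-\rho k'),\qquad
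\gamma(z)\gamma(z-2\delta)=e^{-2\pi\delta^2/M}\gamma(z-\delta)^2 .
\]
Therefore
\[
(B_\delta\phi_\omega)(k')\simeq e^{-2\pi/R^2}e^{\sigma^2\omega^2/2}\phi_0(k')\sum_ke^{i\omega k}\gamma(k-\rho k'-\delta)^2 .
\]
The function $\gamma^2$ is the normal density of variance $(1-\rho^2)\sigma^2$, and $|\rho k'+\delta|\le M/4$. By Poisson summation the last sum is $\simeq e^{i\omega(\rho k'+\delta)}e^{-(1-\rho^2)\sigma^2\omega^2/2}$, which proves the claim.
\end{proof}

\subsubsection{The complete sweep}
\begin{proposition}\label{sing}
Let $f$ be as in Theorem \ref{main}, let $R=2^r$ be sufficiently large, and let $n<R$. There is a sweep of cost $O(Rr)$ on $n+O(r)$ qubits with output
\[
c\,2^{-n/2}\sum_{x\in X_n}\bigl(f(x)+O(e^{-\Omega(R)})\bigr)\ket x\ket{0\dots0},\qquad c=\Omega(1).
\]
With full connectivity the cost is $O(R\log^3r)$.
\end{proposition}

\begin{proof}
Consider first the factor $x^\alpha$, with $\alpha>0$. Let $s(x)\le n+1$ be the position of the leading 1 in $x=0.x_1\dots x_n1$, so that $1\le2^{s(x)}x<2$. Lemma \ref{ext}, applied to $(1+y)^\alpha$, gives coefficients with $\sum|a_m|=O(1)$ such that
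\begin{equation}\label{lcu}
x^\alpha=\sum_{s=1}^{n+1}\sum_{|m|<R}2^{-s\alpha}a_m\,\mathbf 1[s(x)=s]\,e^{i\pi m2^sx}+O(e^{-\Omega(R)}).
\end{equation}
The total weight $Z=\sum2^{-s\alpha}|a_m|$ is $O(1)$. We form this sum as in a linear combination of unitaries \cite{ChW}. At the start we prepare labels $\ket{s,m}$ with amplitudes $(2^{-s\alpha}|a_m|/Z)^{1/2}$. At the end we project onto the same state, with phases chosen to restore those of $a_m$. Both states are products of two states of dimension $O(R)$, so they cost $O(R)$. It remains to multiply the amplitude of $x$ by $\mathbf 1[s(x)=s]e^{i\pi m2^sx}$, up to a constant that does not depend on $s$, $m$ or $x$.

Write $x=\sum_{u=1}^T\delta_uR^{-u}$ with $T=\lceil(n+1)/r\rceil$. The fixed bits $10\dots0$ that complete the last digit are held temporarily in work qubits. From the labels compute
\[
t=\lfloor s/r\rfloor,\qquad\nu=m2^{s-rt},\qquad t'=\lceil s/r\rceil,\qquad H=2^{rt'-s}.
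\]
This is done once, with $O(r)$ qubits and $r^{O(1)}$ gates, and is undone at the end. Then $|\nu|<R^2$ and, since $R$ is even,
\begin{equation}\label{digits}
e^{i\pi m2^sx}=\prod_{u\ge t}\exp(i\pi\nu R^{t-u}\delta_u).
\end{equation}
Start a register $k$ in $\phi_0$. For $u=1,\dots,T$, create the data bits of $\delta_u$ by Hadamard gates and perform the following small operations.
\begin{enumerate}
\item Test that $\delta_u=0$ if $u<t'$, and that $H\le\delta_u<2H$ if $u=t'$. Over all rounds this gives $\mathbf 1[s(x)=s]$.
\item If $t\le u\le t+4$, apply factor $u$ of (\ref{digits}) directly.
\item Let $\omega_u=\pi\nu R^{-5}$ if $u=t+5$, and $\omega_u=0$ otherwise. With $\omega_*=\pi R^{-3}$, multiply by $e^{i\omega_uk}\exp(-\sigma^2(\omega_*^2-\omega_u^2)/2)$.
\item Apply $B_{\delta_u}$ to the register $k$.
\end{enumerate}
Then move the new data bits to the left of the workspace.

In every branch, each round contributes the same scalar
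\[
\lambda=\exp(-2\pi/R^2-\sigma^2\omega_*^2/2)=1-O(R^{-2}).
\]
Apart from this scalar, the register stays in $\phi_0$ and gives no phase before round $t+5$. In that round step 3 turns it into $\phi_\omega$ with $\omega=\pi\nu R^{-5}$ and $|\omega|\le\omega_*\le R^{-2}$. By Lemma \ref{step}, each round $u\ge t+5$ then gives the phase $\exp(i\omega R^{t+5-u}\delta_u)$, which is factor $u$ of (\ref{digits}). After round $T$ we project the register onto $\phi_0$. By (\ref{overlap}) this gives a factor $\simeq1$ in every branch. All steps are contractions, so the errors add up to $Te^{-\Omega(M)}$. We obtain (\ref{lcu}) multiplied by $\lambda^T/Z=\Omega(1)$.

The factor $(1-x)^\beta$ is treated in the same way with complemented data bits, since $1-x=0.\bar x_1\dots\bar x_n1$. The factor $g$ uses Lemma \ref{ext} with $s=0$ and without step 1. A factor with exponent zero is omitted. The workspaces of the factors travel together and use the same digits as controls, so the factors multiply.

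The total cost is $O(R+Tr^2)$ on a line and $O(R+Tr\log^3r)$ with full connectivity. Each round has $O(1)$ tests and advances the workspace by $r$ positions, so the $b_t$ can be chosen strictly increasing with width $O(r)$.
\end{proof}

\subsection{Drawbacks of the constructions}
The results are asymptotic and the constants are large. We claim no advantage at the five or six qubits studied in \cite{DP}. One-qubit gates have arbitrary angles, so the bounds are not $T$-counts.

A log-normal density on $[a,b]$ with $a>0$ falls under Theorem \ref{main}(b). On $[0,b]$ it lies outside the classification, and we obtain only a weaker bound. The functions $f(2^{-s}(1+y))$ satisfy Lemma \ref{ext} with $\eta=1/8$ and $B=O(e^{-\Omega(s^2)})$. So an expansion like (\ref{lcu}) holds with coefficients $a_{s,m}$ of bounded total weight and $s=O(\sqrt L)$. Preparing these labels by (F1) leads to a cost of $O(L^{3/2})$, which we do not claim is optimal.

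\section{Using amplitude amplification to remove the tests}
The tests can be removed at a constant-factor cost. Carrying one flag per test along the line would be too expensive, so we keep a single flag at the front of the sweep.

\begin{lemma}\label{aa}
If a sweep of cost $G$ has output $v$ with $\|v\|\ge\kappa$, then a line circuit of cost $O(G/\kappa)$ on $b_N+O(1)$ qubits prepares $(v/\|v\|)\ket{0\dots0}$ exactly. The same holds with full connectivity in both the sweep and the circuit.
\end{lemma}

\begin{proof}
Let $v_t$ be the output of the first $t$ stages, and put $b_0=0$. We maintain the following after stage $t$: a flag sits at position $b_t+2$, all later positions are $\ket0$, and the component with flag 0 is $v_t$ padded with zeros.

For stage $t$, swap the flag from $b_{t-1}+2$ to $b_t+1$ and apply $U_t$. Position $b_t+2$ is still $\ket0$ in every branch, because $b_t>b_{t-1}$. Use (F3) to write into it the OR of the old flag and the tested qubits, and call it the new flag. This maintains the invariant at an extra cost of $O(b_t-b_{t-1}+w)$.

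We now have a unitary of cost $O(G)$ whose output has the component $v$ marked by one qubit. The success amplitude $\|v\|$ is a known number. Exact amplitude amplification \cite{BHMT} therefore produces $v/\|v\|$ with certainty, using one more qubit and $O(1/\kappa)$ applications of the unitary, its inverse, and reflections about the marked subspace and about $\ket{0\dots0}$. Each reflection costs $O(b_N)$ by (F3).
\end{proof}

\section{Results and discussion}
\subsection{Upper bounds}
We repeatedly use $\bigl\|u/\|u\|-v/\|v\|\bigr\|\le2\|u-v\|/\|u\|$. Whenever Proposition \ref{cascade} is called with $2^n\le\Lambda$, we use (F1) instead.

\emph{Theorem \ref{main}.} In case (a) the target is a product state. In general, $f$ is H\"older continuous, and its mean square on $X_n$ is bounded below for large $n$. So there is an $n'=O(L)$ such that, for $n>n'$, the state $\ket{f_n}$ is within $2^{-L-1}$ of $\ket{f_{n'}}\ket+^{\otimes(n-n')}$. We may thus assume $n=O(L)$. The remaining data qubits can serve as work qubits before they receive their Hadamard gates.

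In case (b), apply Lemma \ref{ext} to $f$ with $K=\Lambda/2$. Then apply Proposition \ref{cascade} with $P=2$ and a large enough $\Lambda=\Theta(L)$. Since $\sum|a_m|^2=O(1)$ before normalization, the output has norm $\Omega(1)$. In case (c), apply Proposition \ref{sing} with a large enough $R=\Theta(L)$. Lemma \ref{aa} finishes both cases. \qed

\emph{Theorem \ref{uniform}(a).} Shift the frequencies to $0,\dots,K-1$ and put $n'=L+\lceil\log K\rceil+5$. For $|t|\le2^{-n'}$, Parseval's identity on $X_{n'}$ gives $\|f(\cdot+t)-f\|\le2\pi K2^{-n'}\|f\|$. So the bits beyond $n'$ can be set to $\ket+$ with error at most $2^{-L-1}$. Apply Proposition \ref{cascade} with $P=1$ and $\Lambda=\Theta(K+L)$. The output has norm $\Omega(1)$ by Parseval, and Lemma \ref{aa} applies. \qed

\emph{Theorem \ref{uniform}(b).} Take a large enough $\Lambda=\Theta(n+L)$ and put $h=2^{-n}$. If $\tau\ge1$, then $|f(z)|\le e^{(\mathrm{Im}\,z)^2}$, and $f\ge1/e$ on $[0,1]$. The proof of Theorem \ref{main}(b) then has absolute constants.

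If $\tau<1$, let $W$ be the integer power of 2 with $1\le W/(\sqrt\Lambda\max(\tau,h))<2$. If $W\ge1$, set $I=[0,1]$. Otherwise let $I\subset[0,1]$ be the interval of length $W$ whose centre is a multiple of $W/2$ and is as close to $\mu$ as possible. Grid points outside $I$ are at distance at least $W/4$ from $\mu$. Each has amplitude at most $e^{1/4-\Lambda/16}$ times the largest one, so all of them can be dropped.

We first prepare the state on the $2^q$ grid points of $I$. If $\tau\le4h$, then $2^q\le8\sqrt\Lambda$ and (F1) suffices. Otherwise we use the periodization
\[
\sum_{j\in\mathbb Z}f(x+2Wj)=\frac{\sqrt\pi\,\tau}{2W}\sum_{m\in\mathbb Z}e^{-(\pi\tau m/2W)^2}e^{i\pi m(x-\mu)/W}.
\]
On $I$, the terms with $j\ne0$ and those with $|m|\ge\Lambda/2$ total $e^{-\Omega(\Lambda)}$. The squared coefficients sum to $O(\tau/W)$, and the mean of $f^2$ over the grid in $I$ is $\Omega(\tau/|I|)$. Rescale $I$ to $[0,1]$ and apply Proposition \ref{cascade} with $P=2W/|I|\le4\sqrt\Lambda$. The output has norm $\Omega(1)$, so Lemma \ref{aa} gives cost $O(\Lambda)$.

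If $q<n$, run this circuit on the last $q$ data positions. Its leading bit $b$ selects a half of $I$, so the first $n-q+1$ bits must read $A+b$ for a fixed integer $A$. Copy $b$ leftwards along the run of positions where $A$ and $A+1$ differ, and apply NOT gates at the ones of $A$. This costs at most $n$. \qed

\subsection{Lower bounds}
We use the Eckart--Young theorem: the distance from a state to the vectors of Schmidt rank less than $k$ is at least its $k$th Schmidt coefficient. Work qubits in $\ket0$ do not change these coefficients.

\emph{Theorem \ref{main}(b).} Since $f$ is not an exponential, $f$ and $f'$ are linearly independent in $L^2[0,1]$. Fix $j\le n$ and put $h=2^{-j}$. The points of $X_n$ with $x_j=0$ are equally divided among the dyadic intervals of length $2h$. Averaged over these points, the Gram matrix of $f,f'$ is therefore within $O(h)$ of its value in $L^2$. For $j$ larger than a constant and $|a|^2+|b|^2=1$, the root mean square of
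\[
af(x)+bf(x+h)=(a+b)f(x)+bhf'(x)+O(h^2)
\]
over these points is thus $\Omega(|a+b|+|b|h)-O(h^2)=\Omega(h)$. So the second Schmidt coefficient between qubit $j$ and the rest is $\Omega(2^{-j})$. A qubit touched by no CNOT is unentangled. Hence at least $\ell-O(1)$ qubits are touched, and $\Ca\ge\ell/2-O(1)$. \qed

\emph{Theorem \ref{main}(c).} After complementing all bits if necessary, $\alpha$ is not an integer. Let $k$ be a large power of 2, and let $k^3\le j\le n-\log k$. We show that $\ket{f_n}$ is at distance at least $2^{-(\alpha+2)j}$ from every vector of Schmidt rank less than $k$ across the cut after bit $j$.

Arrange the values of $f$ in a matrix with rows indexed by the first $j$ bits. Put $h=2^{-j}$ and $A=k^{9k}$. Take the $k\times k$ submatrix at the points
\[
x=(pA+\eta_q)h,\qquad1\le p\le k,\qquad\eta_q=\eta_0+q/k,\quad0\le q<k,
\]
where $0<\eta_0<1/k$ and $\eta_0h\in X_n$. There are $2^{n-j}/k$ choices of $\eta_0$, and they give disjoint submatrices. All these points lie in $[0,1/2]$, where $(1-x)^\beta g(x)$ is Lipschitz. The binomial series gives
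\begin{equation}\label{taylor}
\frac{f(x)}{g(0)(Ah)^\alpha}=p^\alpha\sum_{a=0}^{k-1}p^{-a}\binom\alpha aA^{-a}\eta_q^a+O(k^\alpha A^{-k})+O(k^{\alpha+1}Ah).
\end{equation}

The main term is a product of two diagonal matrices and two Vandermonde matrices. The nodes $1/p$, and likewise the nodes $\eta_q$, lie in $[0,1]$ and are at least $k^{-2}$ apart. The inverse of each Vandermonde matrix consists of coefficients of Lagrange polynomials, so its norm is at most $k2^kk^{2k}\le k^{4k}$. Because $\alpha$ is not an integer, $|\binom\alpha a|=\Omega(k^{-\alpha-1})$ for $a<k$. The least singular value of the main term is therefore
\[
\Omega(k^{-\alpha-1}k^{-8k}A^{1-k})=\Omega(k^{k-\alpha-1}A^{-k}).
\]
Since $h\le2^{-k^3}$ and $\log A^{k+1}=o(k^3)$, the two error matrices in (\ref{taylor}) have norm $O(k^{\alpha+1}A^{-k})$. For large $k$, each submatrix of $f$ thus has least singular value at least $h^\alpha A^{-k}\ge2^{-(\alpha+1)j}$.

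A matrix of rank less than $k$ differs from each submatrix by at least this much in Frobenius norm. Sum the squares over $\eta_0$ and divide by $\sum_x|f(x)|^2=O(2^n)$. The distance is
\[
\Omega\bigl(k^{-1/2}2^{-(\alpha+3/2)j}\bigr)\ge2^{-(\alpha+2)j},
\]
as claimed.

Now let $J=\lfloor\ell/(\alpha+3)\rfloor$, and let $k$ be the largest power of 2 with $k^3\le J/2$. For $J/2\le j\le J$ this distance exceeds $2^{-L}$, so the output of the circuit has Schmidt rank at least $k$ across the edge $(j,j+1)$. Only a CNOT on that edge can raise this rank, and by a factor of at most 2. Hence $\Cl\ge(J/2)\log k=\Omega(\ell\log\ell)$. \qed

\subsection{Comparison}
Table \ref{tab} lists the gate counts for $n=\Theta(L)$, where the grid spacing and the error are polynomially related.

\begin{table}[h]
\centering
\caption{Two-qubit gate counts for a fixed function, error $2^{-L}$ and $n=\Theta(L)$}\label{tab}
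\begin{tabular}{|l|c|c|}
\hline
Method & Analytic amplitude & Chi-square, 4 degrees of freedom\\
\hline
Variational circuits \cite{DP} & no error bound & no error bound\\
Singular value transformation \cite{MGB,Herman} & $O(L^2)$ & $O(L^2)$\\
Pairwise rotations \cite{Kuk} & $O(L^2)$, Gaussian & --\\
Fourier series loader \cite{FSL} & $O(L^2)$, periodic & --\\
Fourier combination \cite{Ros} & $O(L\log L)$, periodic & --\\
\hline
This work, line & $\Theta(L)$ & $\Theta(L\log L)$\\
This work, full connectivity & $\Theta(L)$ & $O(L(\log\log L)^3)$\\
\hline
\end{tabular}
\end{table}

Case (b) of Theorem \ref{main} includes Gaussian, skew-normal, Cauchy and Student densities on bounded intervals. Skewness by itself therefore has no effect on the order of the cost.

The chi-square density with $k$ degrees of freedom on $[0,b]$ has amplitude $x^{(k-2)/4}e^{-bx/4}$ after rescaling, and this family shows all three cases. On a line it costs nothing for $k=2$, $\Theta(L)$ for $k=6,10,14,\dots$, and $\Theta(L\log L)$ for every other $k\ge3$. For the value $k=4$ used in \cite{DP}, the line is more expensive than full connectivity by a factor $\Omega(\log L/(\log\log L)^3)$, whatever circuit is used.

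\section{Conclusions}
We have found the order of the CNOT cost of loading, on a line, every density that is analytic apart from algebraic zeros at the endpoints, whenever $n=\Omega(L)$. Gaussians and all other analytic amplitudes can be loaded to error $2^{-n}$ with $O(n)$ nearest-neighbour gates. A branch point costs an extra logarithmic factor on a line, and most of that factor is due to connectivity.

Our line lower bound assumes that the bits are placed in order of significance. The analysis does not give the exact order for branch points under full connectivity, or for the log-normal density on a line when the interval reaches the origin. Reducing the constants to a practical level is a further task.

\end{document}
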